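# Bin Packing under Matroid Constraints: Polylogarithmic Error for Groups and an Approximation Scheme for Every Matroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bin packing in which every bin must be independent in a matroid. For partition matroids, which include clique-graph conflicts, we find a packing into $\mathrm{OPT}+O(\log^{11}\mathrm{OPT})$ bins. The best previous additive error was $O(\mathrm{OPT}/(\log\log \mathrm{OPT})^{1/17})$. For an arbitrary matroid given by an oracle, we give an asymptotic approximation scheme and show that the best additive error achievable in polynomial time is $\mathrm{OPT}/(\log \mathrm{OPT})^{\Theta(1)}$.

## 1. Introduction

The input is a set $E$ of $n$ items with rational sizes $s(e)\in(0,1]$, and a loopless matroid $M$ on $E$. A *configuration* is an independent set $C$ with $s(C)\le1$. We seek a partition of $E$ into the minimum number $\mathrm{OPT}$ of configurations, called bins. We assume $\mathrm{OPT}\ge2$.

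In a *partition matroid*, $E$ is divided into groups, and a bin may hold at most $k_G$ items of group $G$. When every $k_G=1$, this is group bin packing, or bin packing with clique-graph conflicts.

**Previous results.** For classical bin packing, Karmarkar and Karp [6] achieved additive error $O(\log^2\mathrm{OPT})$, and Hoberg and Rothvoss [7] achieved $O(\log \mathrm{OPT})$. Additive error $o(\log^*\mathrm{OPT})$ is NP-hard to achieve [5].

Doron-Arad, Kulik and Shachnai [1] gave an asymptotic approximation scheme for group bin packing. In [2] they asked whether a partition matroid makes bin packing harder, and obtained
$$\mathrm{OPT}+O\big(\mathrm{OPT}/(\log\log \mathrm{OPT})^{1/17}\big)$$
bins. To my knowledge this is the best previous additive bound, even for group bin packing. For arbitrary matroids, a constant factor is easy, and instances with only small items are handled by the weighted equitability theorem [8]. I know of no previous approximation scheme for that case.

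**New results.** Our algorithms are Las Vegas: the output always meets the stated bound, and running times are expected.

**Theorem 1.** For partition matroids, a packing into $\mathrm{OPT}+O(\log^{11}\mathrm{OPT})$ bins can be found in polynomial time. The same term bounds the additive integrality gap of the configuration LP. For a transversal matroid given by a bipartite graph on $N$ vertices, $\mathrm{OPT}+O(\log^{11}N)$ bins can be achieved in polynomial time.

**Theorem 2.** For any matroid given by an independence oracle and any $\varepsilon\in(0,1)$, a packing into $(1+\varepsilon)\mathrm{OPT}+2^{O(\varepsilon^{-21})}$ bins can be found in time $2^{O(\varepsilon^{-3})}$ times a polynomial in the input size. A packing into $\mathrm{OPT}+O(\mathrm{OPT}/(\log\mathrm{OPT})^{1/21})$ bins can be found in polynomial time.

**Theorem 3.** No randomized algorithm making polynomially many oracle queries achieves additive error $o(\mathrm{OPT}/\log^2\mathrm{OPT})$ with constant probability on all matroids.

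Thus group constraints admit a guarantee of Karmarkar–Karp type, while general matroids unconditionally do not. The exponents 11 and 21 are not optimized.

**Methods.** For Theorem 1, give each bin $k_G$ *ports* for group $G$. Two bins can exchange their entire contents on a set of ports without creating a conflict. Such contents therefore behave like ordinary items, much as the containers of [7] do. We take the port sets from random binary trees that separate the large items, and round by a discrepancy argument in the spirit of [6, 9, 10].

For Theorem 2, linear grouping [11] faces an obstacle: consecutive size classes may look completely different in the matroid. We prove that, at some scale, flats of small rank can barely distinguish consecutive classes. We then show that this suffices to substitute one class for another.

## 2. Preliminaries

A *fractional packing* assigns weights $x_C\ge0$ to configurations so that each item is covered with total weight 1. Its *value* is $\sum_Cx_C$, and $\mathrm{LP}\le\mathrm{OPT}$ is the minimum value. Excess coverage can always be removed by passing to subsets. We write $r$ for rank and $r(A\mid\Phi)=r(A\cup\Phi)-r(\Phi)$.

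We use the following known facts.

* **(T1) Next Fit.** A union of $\lambda$ independent sets, of total size $\sigma$, can be packed into at most $2\sigma+\lambda$ bins.
* **(T2) Matroid union [13].** Given matroids on $K$ with rank functions $r_b$, one can find in polynomial time disjoint sets, independent in the respective matroids, that miss only $\max_{B\subseteq K}(|B|-\sum_b r_b(B))$ elements.
* **(T3) Solving the LP.** For partition matroids, a fractional packing of value at most $(1+\varepsilon)\mathrm{LP}$ can be found in time polynomial in the input size and $1/\varepsilon$ [2]. For arbitrary matroids it can be found in time $2^{O(\varepsilon^{-3})}$ times a polynomial. This is the ellipsoid method with approximate separation [6], using the scheme of [3] to find a configuration of nearly maximum dual weight.
* **(T4) Weighted equitability [8].** A nonnegatively weighted matroid that splits into $m$ bases can be split in polynomial time into $m$ bases whose weights differ by at most the largest element weight. Pad with parallel copies of weight zero to get the form we use: a union $X$ of $m$ independent sets can be split into $m$ independent sets, each of size at most $s(X)/m+\max_{e\in X}s(e)$.
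* **(T5) Sampling [14].** For a set family of VC-dimension at most $\rho$ and $\nu\ge2$ independent samples, the expected maximum difference between empirical frequency and probability is $O(\sqrt{\rho\log\nu/\nu})$.

Fix an integer $q\ge4$. A set $S$ is *sand for capacity $c$* if
$$s(S)\le\Big(1-\frac1{2q}\Big)c\qquad\text{and}\qquad s(e)\le \frac c{q^2}\quad\text{for all }e\in S.$$
This property survives shrinking $S$ or increasing $c$.

**Lemma 4.** From a fractional packing of value at most $k$, one can compute, in time polynomial in its size and $q$, a set $H$ with $|H|\le2kq^4$ and a fractional packing of value at most $(1+4/q)k$ with the following property. For every $C$ in its support and every $H'\supseteq H$, the set $C\setminus H'$ is sand for capacity $1-s(C\cap H')$.

*Proof.* List each original configuration $C$ as $e_1,e_2,\dots$ by nonincreasing size, and call its first $2q^3$ items *early*. Let $H$ consist of the items that are early with total weight at least $1/q$. Then $|H|\le2kq^4$.

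Replace $C$ by subsets $C_1,\dots,C_q$, each of weight $x_C/q$. The set $C_j$ omits all $e_i$ with $i\equiv j\pmod q$, and all early items outside $H$. Every item keeps coverage at least $1-2/q$. Scale by $(1-2/q)^{-1}\le1+4/q$ and remove excess coverage.

Put $R=\sum_{i\ge q}s(e_i)$. Each omitted residue class has size at least $\sum_{i\ge1}s(e_{iq})\ge R/q$. Take $C'\subseteq C_j$, and let $S=C'\setminus H'$ and $c=1-s(C'\cap H')$. Then $c\ge s(S)+R/q$. Since $S$ has no early item, $s(S)\le R$ and each item of $S$ has size at most $R/q^3$. Both conditions follow. ∎

## 3. Rounding with ports

Let $P$ be a set of ports, and give each item a set of admissible ports. A set of items is independent if it can be matched to distinct admissible ports. This defines a transversal matroid.

A *placement* puts at most one admissible item on each port. An item may occur on several ports, and the size of a placement counts every occurrence.

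**Proposition 5.** Let $m$ bins have capacities $c_b\le1$. Suppose each bin $b$ has an explicitly given probability distribution on placements of size at most $c_b$, and the expected total number of occurrences of each item is at least 1. Let $N\ge\max(16,m,n,|P|)$. In expected polynomial time, all items can be packed into these bins and $O(\log^{11}N)$ additional unit bins.

### 3.1 A discrepancy lemma

**Lemma 6.** Each of several agents has a probability distribution on its own options, with $F$ options in total. An option has a cost and carries at most $\ell$ *tokens*. Each token has a label and a size. In polynomial time one can choose one option per agent so that:

1. the total cost is at most its expectation;
2. for every label and every $\theta$, the number of chosen tokens with that label and size at least $\theta$ is within $O(\ell\log(F+1))$ of its expectation.

*Proof.* Give each option its probability as its value. Suppose $f>0$ options have values strictly between 0 and 1. They belong to at most $f/2$ agents.

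For each label, sort the tokens of these options by nonincreasing size. Cut them into blocks of $4\ell$ tokens, leaving a shorter remainder. There are at most $f/4$ full blocks in all. Let the $f$ values vary in $[0,1]$, preserving the total value of each agent and each full block, and move to a vertex of minimum cost.

At most $3f/4$ values remain fractional. The tokens of one label with size at least $\theta$ consist of full blocks and fewer than $4\ell$ other tokens. So their total value changes by at most $4\ell$. After $O(\log(F+1))$ rounds all values are integral. ∎

### 3.2 The invariant

We now prove Proposition 5. Increasing $N$ and adding unused ports, assume $|P|=N=2^D$. Put
$$t=4D^2,\qquad \Lambda=84t^2 .$$

The algorithm passes through levels $d=0,\dots,D$. At level $d$ we write $u=2^{-d}$, and the ports are partitioned into $2^d$ *zones* of equal cardinality. A *cell* is a pair $(b,Z)$ of a bin and a zone.

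Each item is *fixed*, *discarded* or *live*. A fixed item has a bin and an admissible port, and that port is *blocked* in that bin. We also keep a *trash vector* $\tau(e,p)\ge0$ on admissible pairs, measured by
$$\|\tau\|=\sum_{e,p}s(e)\tau(e,p)+\max_p\sum_e\tau(e,p).$$

We maintain four properties.

* **(a)** Each cell has a capacity $c(b,Z)$ and a distribution on placements of live items on its unblocked ports, each of size at most $c(b,Z)$. In each bin $b$ the fixed items have distinct ports. Their total size plus the capacities of the bin's cells is at most $c_b$.
* **(b)** A live item $e$ has size at most $u$, and its expected number of occurrences plus $\sum_p\tau(e,p)$ equals 1. The vector $\tau(e,\cdot)$ is a unit vector if $e$ is discarded, and zero if $e$ is fixed.
* **(c)** Each cell has at most $6t$ blocked ports.
* **(d)** $\displaystyle\sum_{(b,Z)}\exp\Big(\frac{c(b,Z)}{(d+1)u}\Big)\le3N\cdot8^d$.

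After removing excess coverage, these hold at level 0 with all items live and $\tau=0$. Since $D\ge4$, property (d) gives
$$c(b,Z)\le(D+1)\ln(3N^4)\,u\le tu.\tag{1}$$

We show how to pass from level $d<D$ to level $d+1$ while increasing $\|\tau\|$ by $O(D^{10})$. Call a live item *large* if its size exceeds $u/2$. Every large item will be fixed or discarded.

### 3.3 Passing to the next level

First pass to a basic solution of the equations that prescribe each cell's total probability and each item's expected number of occurrences. The distributions then have at most $N2^d+N\le N^2$ supported placements in total.

**Step 1: halve the zones.** Pair up the ports of each zone. Independently for each pair, send a random member to one half and the other member to the other half. The halves are the new zones. The restriction $C_W$ of a supported placement $C$ to a half $W$ of its zone is a *piece*.

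Define
$$\varphi(C)=\sum_{W}\exp\Big(\frac{2s(C_W)}{(d+2)u}\Big),$$
summing over the two halves. We have $2s(C_W)=s(C)+\sum_i\pm a_i$ with independent signs, where $a_i$ is the difference of the sizes on the $i$th pair. Also $\sum a_i^2\le u\,s(C)$. With $\beta=1/(d+2)$, the inequality $\cosh z\le e^{z^2/2}$ gives
$$\mathbb E\,\varphi(C)\le2\exp\big((\beta+\beta^2/2)\,s(C)/u\big)\le2\exp\Big(\frac{s(C)}{(d+1)u}\Big).$$

Give $C$ a rational *cost* between $\varphi(C)$ and $2\varphi(C)$. By (d) and Markov's inequality, with probability at least $1/2$,
$$\sum_{\text{cells}}\ \sum_C\Pr(C)\,\mathrm{cost}(C)\le3N\cdot8^{d+1}.\tag{2}$$
By Hoeffding's inequality, a given new cell has more than $4t$ blocked ports with probability at most $e^{-t/3}\le N^{-3}$. There are at most $N^2$ new cells. Repeat the step until (2) holds and every new cell has at most $4t$ blocked ports.

**Step 2: choose trees.** Consider a piece on $W$. A port of $W$ is *special* if it is blocked in the piece's bin or holds a large item in the piece. By (1), the piece has at most $2t$ large occurrences, so at most $6t$ special ports.

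Give each special port weight $w(p)=u$. Give every other port the size of the item on it, or zero if it is empty. Then $w(W)\le7tu$.

A *tree on $W$* is a complete binary tree whose leaves are the ports of $W$. We identify a node with its set of ports, but treat nodes of different trees as distinct. A tree is *good* for the piece if, for every special port $p$ and every node $A\ni p$ of depth $j$,
$$w(A\setminus\{p\})\le\Lambda u2^{-j}.\tag{3}$$

A uniformly random tree is good with probability at least $1/2$. To see this, let $W=A_0\supset A_1\supset\cdots$ be the non-leaf ancestors of $p$. The average weights of the sets $A_j\setminus\{p\}$ form a nonnegative martingale. By Doob's maximal inequality, it ever exceeds $12t$ times its initial value with probability at most $1/(12t)$. If it does not, then
$$w(A_j\setminus\{p\})\le12t\cdot7tu\cdot\frac{|A_j|-1}{|W|-1}\le\Lambda u2^{-j}.$$
A union bound over the special ports proves the claim.

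Draw $T=2D+2$ independent trees on each new zone. There are at most $2N^2$ pieces, so with probability at least $1/2$ every piece has a good tree. Repeat until this happens, and assign each piece one good tree.

**Step 3: decompose the pieces.** Let $h=\min(\lceil\log_2(2\Lambda)\rceil,D-d-1)$, so that $2^h\le4\Lambda$. In a piece's tree, a node of depth $h$ contains at most one special port. This follows from (3), unless the node is a leaf, in which case it is trivial.

* A *parcel* of the piece is a node of depth $h$ that holds a large item, together with the piece's contents on that node. It has exactly one large occurrence and no blocked port.
* A *gap* of the piece is a maximal node with no special port. The piece's contents on it are its *filling*.

The size of a parcel or gap is the size of its contents. The gaps partition the non-special ports. Each gap either lies inside a parcel or is disjoint from all parcels. In the second case we call it *outer*. A piece has at most $6tD$ gaps, and a parcel contains at most $D$.

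The parent of a non-root gap contains a special port. Hence, by (3), or by (1) for the root,
$$\text{a gap of depth }j\text{ has size at most }2\Lambda u2^{-j}.\tag{4}$$

**Step 4: round.** Apply Lemma 6 to the following agents.

*Each level-$d$ cell is an agent.* Its options are its supported placements, with their probabilities and costs. An option carries a token labelled $(\mathrm{slot},A)$ for each parcel $A$ of its two pieces, and a token labelled $(\mathrm{gap},A)$ for each outer gap $A$.

*Each large item $e$ is an agent.* Its options have cost zero and are of two kinds.

* Each occurrence of $e$ in a supported placement is an option, with the probability of that placement. It carries a token $(\mathrm{parcel},A)$ for the parcel $A$ containing it, and a token $(\mathrm{gap},A')$ for each gap $A'$ inside that parcel.
* Each admissible pair $(e,p)$ is a trash option, with probability $\tau(e,p)$. It carries two tokens of size $s(e)$, labelled $(\mathrm{trash})$ and $(\mathrm{trash},p)$.

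These probabilities sum to 1 by (b). Each slot, parcel or gap token has the size of the corresponding parcel or gap.

There are $N^{O(1)}$ options, each with $O(tD)$ tokens. So the error in Lemma 6 is at most an integer
$$\Delta=O(tD^2)=O(D^4).$$

**Step 5: reassemble.** Clear the old entries of $\tau$ on large items. A large item that chose a trash option is discarded at the chosen port.

Fix a node $A$ of depth $h$. Above every size threshold, the labels $(\mathrm{slot},A)$ and $(\mathrm{parcel},A)$ have equal expected counts. Their chosen counts therefore differ by at most $2\Delta$. Match the $(i+2\Delta)$th largest chosen parcel to the $i$th largest chosen slot, which is at least as large. At most $2\Delta$ parcels at $A$ remain unmatched. Discard their large items, each at its port in the parcel.

For a matched parcel, fix its large item, at its port in the parcel, in the bin that owns the slot. The gaps inside the parcel become *holes* of that bin. The outer gaps of each cell's chosen placement also become holes of the cell's bin. A hole keeps the node and size of its gap, but has no contents yet.

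Now fix any node $A$. Consider the fillings at $A$ in all supported placements, each with mass equal to its placement's probability. The mass of those with size at least $\theta$ equals the expected number of $(\mathrm{gap},A)$ tokens with size at least $\theta$.

At most $2\Delta$ chosen tokens with this label failed to become holes, because $A$ lies in at most one depth-$h$ node of its tree. Thus, for every $\theta$,
$$\text{mass of fillings at $A$ of size}\ge\theta\quad\le\quad\#\{\text{holes at $A$ of size}\ge\theta\}+3\Delta .$$
Move the largest fillings, of total mass $3\Delta$, into $\tau$. (Move all of them if their mass is smaller.) Assign the $i$th largest unit of the remaining mass to the $i$th largest hole. Each hole now has a distribution on fillings that fit in it, with any missing probability given to the empty filling.

Let the capacity of a new cell $(b,W)$ be the total size of its holes. Its random placement is the union of the fillings of its holes. We draw these fillings using one common uniform random number, so the support has polynomial size.

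**The invariant is preserved.** Let $C$ be the placement chosen by the parent cell of $(b,W)$. The parcels and outer gaps of $C_W$ are disjoint and avoid the ports blocked in $b$. Each parcel was dropped, or replaced by a parcel on the same node and of no larger size. So the holes and newly fixed items of $(b,W)$ occupy disjoint, previously unblocked ports, and have total size at most $s(C_W)$.

This proves (a). Together with (2) and the cost guarantee of Lemma 6, it also proves (d).

Each occurrence of a non-large live item belonged to exactly one filling, and all filling mass went to holes or to $\tau$. This proves (b). Each new cell has at most $4t$ old and $2t$ new blocked ports, which proves (c).

**The trash grows slowly.** There are $2^{d+1}T$ trees, each with at most $D$ levels. The total size in $\tau$ grows in three ways.

* Rounding the trash options adds at most $\int_0^u\Delta\,d\theta\le\Delta$.
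* Unmatched parcels add at most $2^{d+1}T\cdot4\Lambda\cdot2\Delta u=16T\Lambda\Delta$.
* By (4), the fillings at depth $j$ of one tree add at most $2^j\cdot3\Delta\cdot2\Lambda u2^{-j}$. Summing over depths and trees gives $12TD\Lambda\Delta$.

A port lies in at most $TD$ nodes, so its load in $\tau$ grows by at most $\Delta+5TD\Delta$. Altogether $\|\tau\|$ grows by $O(TD\Lambda\Delta)=O(D^{10})$.

### 3.4 Finishing

At level $D$ we have $\|\tau\|=O(D^{11})$, and every zone is a single port. The distributions and $\tau$ form a fractional assignment of the non-fixed items to cells and trash ports. Each cell receives mass at most 1, consisting of items that fit in it.

By integrality of minimum-cost flow, there is an integral assignment on the same support with three properties. Each cell gets at most one item, each trash port gets at most $\lceil\|\tau\|\rceil$ items, and the trash has total size at most $\|\tau\|$.

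The original bins are feasible by (a). The trash is a union of $\lceil\|\tau\|\rceil$ independent sets, so (T1) packs it into $O(D^{11})$ bins.

All numbers keep polynomial length: each vertex computation multiplies the common denominator of the probabilities by a determinant of $N^{O(1)}$ bits, and the other steps preserve that denominator. This proves Proposition 5. ∎

## 4. Proof of Theorem 1

**Transversal matroids.** Consider the LP that covers the items by placements of size at most 1. Its value is at most $\mathrm{OPT}$. Its dual separation problem is multiple-choice knapsack, which has an FPTAS [15]. So we can solve it within additive error 1. Pad the solution with the empty placement to an integer value $m\le\mathrm{OPT}+1$. Give each of $m$ unit bins the normalized solution, and apply Proposition 5.

**Partition matroids.** Here we must remove the dependence on $n$. By (T3), compute a fractional packing of value at most an integer $k\le\mathrm{LP}+2$. Apply Lemma 4 with $q=36k^2$. The new value is at most $k+1$, and $K:=|H|=k^{O(1)}$.

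*Groups of large capacity.* If $G$ meets $H$ and $k_G\ge K$, replace it by two groups: $G\cap H$ with capacity $|G\cap H|$, and $G\setminus H$ with capacity $k_G$. This relaxes the constraints.

Any packing of the relaxed instance can be repaired with one extra bin. From each bin with more than $k_G$ items of $G$, remove the smallest ones until $k_G$ remain. Each removed item has size at most $1/k_G\le1/K$. Over all bins, at most $|G\cap H|\le k_G$ items of $G$ are removed, and at most $K$ items in total. So the removed items form a configuration.

We now work with the relaxed instance. Let $E_1$ be the union of the groups meeting $H$, and let $E_2=E\setminus E_1$. The constraint on $E_1$ is represented by at most $K^2$ ports, and $|E_1|\le(k+1)K^2$.

*Dividing the capacity.* Pad the fractional packing to value $k+1$ with the empty configuration. Sort the configurations by increasing $s(C\cap E_1)$ and cut them into chunks $1,\dots,k+1$ of weight 1. Let $a_i$ be the largest value of $s(C\cap E_1)$ in chunk $i$, and let $a_0=0$.

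Open $m=k+2$ bins, numbered $0,\dots,k+1$. Bin $i$ reserves capacity $a_i$ for the $E_1$-parts of chunk $i$. It reserves capacity $c_i=1-a_i$ for the $E_2$-parts of chunk $i+1$. Nonexistent chunks are treated as empty. By Lemma 4 with $H'=E_1$, these $E_2$-parts are sand for capacity $c_i$.

Proposition 5 packs $E_1$ into its reserved space and $O(\log^{11}(k+1))$ extra bins.

*Packing $E_2$.* We use the vertex argument of [1]. Introduce variables $y_{e,i}\ge0$ for $e\in E_2$ with $s(e)\le c_i/q^2$, subject to
$$\sum_iy_{e,i}=1,\qquad\sum_{e\in G}y_{e,i}\le k_G,\qquad\sum_es(e)y_{e,i}\le\Big(1-\frac1{2q}\Big)c_i .$$
The chunks give a feasible solution. Take a vertex $y$.

For each group $G$, the first two families of constraints define an integral polytope $P_G$. If $y$ is fractional on $G$, it can move in both directions along some nonzero vector within $P_G$. If $m+1$ groups were fractional, a nontrivial combination of these vectors would preserve all $m$ loads, contradicting that $y$ is a vertex. So at most $m$ groups are fractional.

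With the other groups held fixed, the restriction of $y$ to $G$ is a vertex of a system with $|G|+2m$ constraints besides nonnegativity. So at most $2m$ items of $G$ are split between bins.

In each $P_G$, choose an integral point agreeing with $y$ on the unsplit items. The load of bin $i$ grows by at most $2m^2c_i/q^2\le c_i/(2q)$, because $q\ge4m^2$. Thus $E_2$ fits in its reserved space.

In total we use $\mathrm{LP}+O(\log^{11}\mathrm{OPT})$ bins. ∎

## 5. Arbitrary matroids

In this section, elements may be parallel copies of items, and a copy may have its own size. A flat contains all copies of its items. Fix an integer $t\ge2$ and let $\rho=3t$. For sets with $|K|=|K'|$, define
$$\operatorname{dist}(K,K')=\max_{F\text{ a flat},\ r(F)\le\rho}\big|\,|K\cap F|-|K'\cap F|\,\big| .$$
This satisfies the triangle inequality. The algorithm never needs to compute it.

### 5.1 Similar sets can replace each other

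**Lemma 7.** Consider a packing of a disjoint union $X\cup K_1\cup\dots\cup K_p$ in which each bin has at most $t$ elements outside $X$. Let $L$ be a positive integer. Let $K_i'$ be sets of new elements with $|K_i'|=|K_i|\le L$ and $\sum_i|K_i|\le tL$. Suppose no element of $K_i'$ is larger than any element of $K_i$.

In polynomial time one can delete all the $K_i$, evict a set $Y\subseteq X$, and feasibly insert all but $\sum_i\operatorname{dist}(K_i,K_i')$ of the new elements, so that:

1. no bin receives more elements of $K_i'$ than it had of $K_i$;
2. $Y$ is a union of $2L$ independent sets and has at most $tL$ elements, each of size at most $1/t$.

*Proof.* Round $i$ replaces $K_i$ and will evict at most $|K_i|$ elements. Put each evicted element into the first of the sets $Y_1,Y_2,\dots$ that does not span it. Each $Y_j$ is independent, and $Y_{j+1}\subseteq\operatorname{span}(Y_j)$. Hence $|Y_1|\ge|Y_2|\ge\cdots$, and so $|Y_L|\le t$ throughout.

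At the start of round $i$, let $A_b$ be the part of $K_i$ in bin $b$. Let $\Phi_b$ consist of the bin's other elements that lie outside $X$, have size greater than $1/t$, or lie in $\operatorname{span}(Y_L)$. Then $|A_b|+|\Phi_b|\le3t=\rho$.

Apply (T2) to $K_i'$ with the rank functions
$$r_b(B)=\min\{|A_b|,\ r(B\mid\Phi_b)\}.$$
If $r(B)\ge\rho$, then $r_b(B)=|A_b|$ for every $b$, so $\sum_br_b(B)=|K_i|\ge|B|$. Otherwise let $F=\operatorname{span}(B)$. Since $A_b\cup\Phi_b$ is independent, $r_b(B)\ge|A_b\cap F|$. Therefore
$$|B|-\sum_br_b(B)\le|K_i'\cap F|-|K_i\cap F|\le\operatorname{dist}(K_i,K_i').$$
We obtain disjoint sets $A_b'$ missing at most this many elements of $K_i'$, with $|A_b'|\le|A_b|$ and $A_b'\cup\Phi_b$ independent.

Extend $A_b'\cup\Phi_b$ greedily by the bin's remaining elements of $X$, and evict those left over. The old bin without $A_b$ was independent, so at most $|A_b'|$ elements are evicted. Each has size at most $1/t$, and the size of the bin does not increase.

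At the start of the round, no set $Y_j$ with $j\ge L$ spanned any element evicted in this round. When such an element is processed, at least one of $Y_L,\dots,Y_{2L}$ is still unchanged in this round. So the element enters a set of index at most $2L$. ∎

### 5.2 Consecutive classes are similar at some scale

**Lemma 8.** There is an integer $J=O(t^3\log^3t)$ with the following property. For every ordered set $H$ of items whose cardinality is divisible by $2^J$, there is a $j$ with $t\le2^j\le2^J$ such that the partition of $H$ into $2^j$ equal consecutive intervals satisfies
$$\sum_{i<2^j}\operatorname{dist}(K_i,K_{i+1})\le|H|/t .$$

*Proof.* Assume $H\neq\emptyset$. For an interval $I$, let $\mu_I(F)=|I\cap F|/|I|$. Let $\|\cdot\|$ be the maximum norm over flats of rank at most $\rho$. Choose $e\in H$ uniformly, let $I_j$ be the dyadic interval of depth $j$ containing $e$, and put
$$\delta_j=\mathbb E\,\|\mu_{I_{j+1}}-\mu_{I_j}\|\qquad(0\le j<J).$$

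For each dyadic interval $I$, fix a flat $F_I$ of rank at most $\rho$ on which its two halves differ most. Call the half with more elements of $F_I$ *positive*, breaking ties arbitrarily. Let $F_j=F_{I_j}$. Let $\xi_j=1$ if $e$ lies in the positive half of $I_j$, and $\xi_j=-1$ otherwise.

The $\xi_j$ are independent uniform signs, $F_j$ is determined by $\xi_0,\dots,\xi_{j-1}$, and
$$\delta_j=\mathbb E\big[\xi_j\mathbf 1(e\in F_j)\big].\tag{5}$$

We encode the sequence $\mathbf 1(e\in F_j)$ by a few indices, as in the reduction from mistake bounds to experts in [12]. For $R\subseteq\{0,\dots,J-1\}$, set $z_j^R=1$ if $R$ has an index at most $j$ and
$$\bigcap_{i\in R,\ i\le j}F_i\subseteq F_j.$$
Otherwise set $z_j^R=0$. For fixed $R$, the value $z_j^R$ depends only on $\xi_0,\dots,\xi_{j-1}$. Hence $\mathbb E\exp(\lambda\sum_j\xi_jz_j^R)\le e^{\lambda^2J/2}$ for every $\lambda$.

Consider the running intersection of those $F_j$ that contain $e$. Let $R(e)$ consist of the first such index, if there is one, and of all later indices at which the intersection shrinks. These intersections form a strictly decreasing chain of flats with ranks between 1 and $\rho$. So $|R(e)|\le\rho$. Also $z_j^{R(e)}=\mathbf 1(e\in F_j)$ for all $j$.

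There are at most $(J+1)^\rho$ sets $R$ with $|R|\le\rho$. Equation (5) and the exponential moment bound give
$$\sum_{j<J}\delta_j\le\mathbb E\max_{|R|\le\rho}\sum_j\xi_jz_j^R\le\sqrt{2J\rho\ln(J+1)} .$$

Let $g=\lceil\log_2(2t)\rceil$. Choose a multiple $J=O(t^3\log^3t)$ of $g$ with $g\sqrt{2\rho\ln(J+1)/J}\le1/(4t)$. Then some $j\in\{g,2g,\dots,J\}$ satisfies $\delta_{j-g}+\dots+\delta_{j-1}\le1/(4t)$. Consequently
$$\mathbb E\,\|\mu_{I_j}-\mu_{I_{j-g}}\|\le\frac1{4t}.$$

By the triangle inequality, consecutive depth-$j$ intervals with the same ancestor at depth $j-g$ contribute at most $|H|/(2t)$ in total. There are fewer than $2^{j-g}$ other consecutive pairs. They contribute at most $2^{-g}|H|\le|H|/(2t)$. ∎

### 5.3 Rounding with few types

Suppose some elements are designated *heads*. A configuration is *tidy* if it has at most $t$ heads and its other elements are sand for the capacity left by the heads.

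Two heads are of the same *kind* if they are equal-size copies of one item. The *type* of a configuration is the set of kinds of its heads. We identify a type $\Phi$ with an independent set representing it.

**Lemma 9.** A fractional packing of value $z$ by tidy configurations of $\Gamma$ types can be converted in polynomial time into a packing into $z+O(\Gamma^2t)$ bins, each with at most $t$ heads.

*Proof.* Let $z_\Phi$ be the total weight of type $\Phi$, and let $c_\Phi=1-s(\Phi)$. Use variables $y_{e,\Phi}\ge0$ for non-heads $e$ with $s(e)\le c_\Phi/q^2$, subject to
$$\sum_\Phi y_{e,\Phi}=1,\qquad\sum_{e\in A}y_{e,\Phi}\le z_\Phi\, r(A\mid\Phi)\ \text{ for all }A,\qquad\sum_es(e)y_{e,\Phi}\le z_\Phi\Big(1-\frac1{2q}\Big)c_\Phi .$$
We call these the item, rank and budget constraints. The fractional packing gives a feasible point. Compute a vertex, using submodular minimization for separation. Call an item *split* if it has at least two positive variables.

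We claim that the split items are a union of $2\Gamma$ independent sets. Restrict attention to the positive variables. For each $\Phi$, the tight rank sets are closed under union and intersection. By standard uncrossing, their equations are spanned by those of a chain $\emptyset=A_0\subset A_1\subset\cdots$. Take differences to get one equation for each *layer* $A_i\setminus A_{i-1}$.

In $M/\Phi$, a tight set spans no further item with $y_{e,\Phi}>0$, since adding that item would violate a rank constraint. So items taken from distinct layers are independent.

The item equations, layer equations and tight budget equations together have full column rank. A nonzero term of a nonzero maximal minor maps the positive variables injectively to equations in which they occur. Every split item has a variable mapped to a layer or a budget. For each $\Phi$, the items mapped to its layers are independent, and at most one item is mapped to its budget. This proves the claim.

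Keep the unsplit items where they are. Reassign the split items by a vertex of the system with only item and budget constraints. At most $\Gamma$ items remain split, and each gets its own bin.

Now consider the items assigned to $\Phi$. By (T2), the originally unsplit ones are a union of $\lceil z_\Phi\rceil$ independent sets of $M/\Phi$. The others are a union of $2\Gamma$ independent sets of $M$. Deleting at most $t$ items from each of these sets makes it independent in $M/\Phi$. The deleted items get their own bins.

Apply (T4) in $M/\Phi$ with $\lceil z_\Phi\rceil+2\Gamma$ parts. Each part has size at most $(1-\frac1{2q})c_\Phi+c_\Phi/q^2\le c_\Phi$, so it fits in a bin together with $\Phi$. There are at least $z_\Phi$ bins of each type, so there are enough places for the heads of every kind. ∎

### 5.4 Proof of Theorem 2

Let $q\ge4$. By (T3), compute a fractional packing of value at most an integer $k\le(1+1/q)\mathrm{OPT}+1$. Apply Lemma 4 and call the items of $H$ heads. Put
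$$t=2q^5,\qquad L=\lceil k/q\rceil,\qquad X=E\setminus H.$$
Then $|H|\le tL$. Split each configuration with $a>t$ heads into $\lceil a/t\rceil$ configurations with at most $t$ heads each. This adds weight at most $|H|/t\le L$. All configurations are now tidy, and the value is $k+O(L)$.

Flats of rank at most $\rho$ have VC-dimension at most $\rho$, because a shattered set is independent and lies in such a flat. By (T5), there is a power of two $\nu=O(t^4)$ for which the expected sampling error is at most $1/t$.

Give fewer than $2^J\nu$ heads their own bins and remove them, so that $2^J\nu$ divides $|H|$. If no heads remain, apply Lemma 9 directly. Otherwise sort $H$ by nonincreasing size and take the intervals $K_1,\dots,K_p$ of Lemma 8. The algorithm tries every permitted $j$, and we analyze the one given by the lemma. Note that $|K_i|\le|H|/t\le L$.

**Sampling.** Draw $\nu$ independent uniform samples from each $K_i$. Let $K_i'$ consist of $|K_i|/\nu$ copies of each sample, all with the smallest size occurring in $K_i$. These copies are also heads. The quantity
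$$\sigma=\sum_i\operatorname{dist}(K_i,K_i')$$
has expectation at most $|H|/t\le L$. So $\sigma\le2L$ with probability at least $1/2$. Assume this event.

**Replacing the heads by the samples.** Let $Q$ be the support size of the fractional packing $x$. Take $\lceil Qx_C\rceil$ copies of each configuration $C$ and delete surplus elements. This packs $Q$ copies of every item into $Q(k+O(L))$ tidy bins.

Apply Lemma 7, with $QL$ in place of $L$, to replace the $Q$ copies of each $K_i$ by $Q$ copies of $K_i'$. The bins remain tidy. At most $Q\sigma$ new elements are not inserted, and each gets its own bin.

The evicted set has total size at most $QL$ and is a union of $2QL$ independent sets. Its elements have size at most $1/t\le1/q^2$. So Next Fit with capacity $1/2$ packs it into $O(QL)$ tidy bins with no heads.

Give every bin weight $1/Q$. We obtain a fractional packing of $X\cup\bigcup_iK_i'$ by tidy configurations, of value $k+O(L)$. The number of types is
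$$\Gamma\le(2^J\nu+1)^t=2^{O(t^4\log^3t)}=2^{O(q^{21})}.$$
Lemma 9 turns it into a packing into $k+O(L)+2^{O(q^{21})}$ bins.

**Restoring the heads.** Delete $K_p'$. No item of $K_{i+1}$ is larger than the elements of $K_i'$, so Lemma 7 can replace $K_i'$ by $K_{i+1}$ for all $i<p$. The number of heads not inserted is at most
$$\sum_{i<p}\operatorname{dist}(K_i',K_{i+1})\le\sigma+\sum_{i<p}\operatorname{dist}(K_i,K_{i+1})\le3L .$$
These heads and the items of $K_1$ get their own bins. By (T1), the evicted items need at most $4L$ bins.

We have packed $E$ into $(1+O(1/q))\mathrm{OPT}+2^{O(q^{21})}$ bins. Repeat the sampling until the bound $k+O(L)+2^{O(q^{21})}$ is met. Everything after (T3) takes expected time polynomial in $q$, the input size and the size of the fractional packing. Taking $q=\Theta(1/\varepsilon)$ proves the first assertion.

For the second, let $k_0$ be the larger of $s(E)$ and the minimum number of independent sets covering $E$. It is computable by (T2), and $k_0\le\mathrm{OPT}\le3k_0$ by (T1). Take $q=\max(4,\lfloor c(\log k_0)^{1/21}\rfloor)$ for a small constant $c>0$. The running time is then polynomial, and $2^{O(q^{21})}=O(\sqrt{k_0})$. ∎

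## 6. Proof of Theorem 3

We adapt the hidden-set paving construction of [4]. Suppose an algorithm makes at most $n^a$ queries, where $a\ge1$ is a constant. (A polynomial bound in expectation reduces to this case by Markov's inequality.) Let $r$ be large and even, and put
$$W=r(2r+1)/2,\qquad Q=\lceil2^{r/(2a)}\rceil.$$

Define $M_0$ on $\{1,\dots,2r\}$ by taking as bases all $r$-sets whose sum is not $W$. Let $S$ be a union of $r/2$ of the pairs $\{i,2r+1-i\}$. Both $S$ and its complement have sum $W$. Define $M_S$ by declaring these two sets to be bases as well. Two distinct $r$-sets with the same sum cannot differ by a single exchange, so $M_0$ and $M_S$ are sparse paving matroids.

Replace each element $i$ by $Q$ parallel items of size $i/W$. There are $n=2rQ$ items, of total size $2Q$. Under $M_S$, copies of $S$ and its complement show that $\mathrm{OPT}=2Q$.

Give each copy of $i$ the score $i+1$. The total score is $2Q(W+r)$. A bin feasible under $M_0$ has at most $r$ items and sum at most $W$, and it cannot attain both bounds. Its score is therefore at most $W+r-1\le2r^2$. So every packing feasible under $M_0$ uses at least
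$$2Q\,\frac{W+r}{W+r-1}\ge2Q\Big(1+\frac1{2r^2}\Big)$$
bins.

Fix the algorithm's random choices and run it with the oracle for $M_0$. Each query, and each of the at most $n$ output bins, has different independence status in $M_0$ and $M_S$ for at most two choices of $S$. There are $\binom r{r/2}\ge2^r/(r+1)$ choices, while $n^a+n\le2^{r/2}r^{O(a)}$.

Choose $S$ uniformly. With probability $1-o(1)$, the run on $M_S$ is identical to the run on $M_0$, and its output is feasible only if it is feasible under $M_0$. By averaging, some fixed $S$ has this property with probability $1-o(1)$ over the algorithm's choices.

On that instance, with probability $1-o(1)$, the output is infeasible or has additive error at least $\mathrm{OPT}/(2r^2)$. Since $r\le2a\log_2\mathrm{OPT}$, this error is $\Omega(\mathrm{OPT}/\log^2\mathrm{OPT})$. ∎

## 7. Open questions

Theorem 1 does not reach the $O(\log\mathrm{OPT})$ error known for classical bin packing, and it is open whether partition matroids allow it. Theorem 3 concerns the cost of finding configurations. It leaves open whether the configuration LP has a polylogarithmic additive gap for every matroid.

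## References

1. I. Doron-Arad, A. Kulik, H. Shachnai. An APTAS for bin packing with clique-graph conflicts. arXiv:2011.04273.
2. I. Doron-Arad, A. Kulik, H. Shachnai. Bin packing with partition matroid can be approximated within $o(OPT)$ bins. arXiv:2212.01025. See also: An AFPTAS for bin packing with partition matroid via a new method for LP rounding, APPROX 2023.
3. I. Doron-Arad, A. Kulik, H. Shachnai. An EPTAS for budgeted matroid independent set. SOSA 2023.
4. I. Doron-Arad, A. Kulik, H. Shachnai. Lower bounds for matroid optimization problems with a linear constraint. arXiv:2307.07773.
5. I. Doron-Arad. Additive $\Omega(\log^*OPT)$ gap for bin packing with three items per bin. arXiv:2611.09447.
6. N. Karmarkar, R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. FOCS 1982.
7. R. Hoberg, T. Rothvoss. A logarithmic additive integrality gap for bin packing. SODA 2017.
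8. K. Bérczi, S. Liu, V. Reis, J. Tarnawski. Weighted equitability and matroid-constrained discrepancy. arXiv:2608.13983.
9. G. Bohus. On the discrepancy of 3 permutations. Random Structures & Algorithms 1, 1990.
10. F. Eisenbrand, D. Pálvölgyi, T. Rothvoß. Bin packing via discrepancy of permutations. ACM Transactions on Algorithms 9, 2013.
11. W. Fernandez de la Vega, G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. Combinatorica 1, 1981.
12. S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. COLT 2009.
13. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
14. V. N. Vapnik, A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. Theory of Probability and Its Applications 16, 1971.
15. E. L. Lawler. Fast approximation algorithms for knapsack problems. Mathematics of Operations Research 4, 1979.
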